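\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fock}{\mathcal{F}}

\begin{document}

\title{On centralizers of states on free Araki-Woods factors.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of Shlyakhtenko's theorem that a free
Araki-Woods factor can depend on its multiplicity function and can
fail to absorb $L(\F_{\infty})$ freely. The proof uses one commutator
of creation operators and two limits of completely positive maps.
It involves neither the continuous core nor any rigidity theorem.
\end{abstract}
\maketitle

An orthogonal representation of $\R$ on a separable real Hilbert space
is determined by a symmetric measure class $\mu$ on $\R$ and a symmetric
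multiplicity function $n$. From these data Shlyakhtenko \cite{Sh97}
constructed the free Araki-Woods algebra $\Gamma(\mu,n)$ and its free
quasi-free state $\phi_{\mu,n}$. The construction turns direct sums
of representations into free products, and for the trivial representation
of dimension $k$ it gives Voiculescu's model of $(L(\F_{k}),\tau)$
\cite{Sh97,VDN}.

If $\mu$ is atomic and has an atom other than $0$, the factor $\Gamma(\mu,n)$
is unchanged when one alters $n$, or when one takes a free product
with $L(\F_{\infty})$. The main theorem of \cite{Sh03}, which is
Theorem \ref{thm:main} below, says that both statements can fail for
other measures. It was proved by identifying two continuous cores with
$L(\F_{\infty})\otimes B(\ell^{2})$, by means of operator-valued
semicircular systems, and then applying Ozawa's solidity theorem \cite{Oz}.
Houdayer \cite{Ho} later used deformation/rigidity theory to prove
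that the core is solid for every mixing representation. The work closest
to this note is that of Houdayer, Shlyakhtenko and Vaes
\cite[Corollaries C and D]{HSV}, who distinguish the factors by asking
whether all faithful normal states have amenable centralizer. They
answer this question by deformation/rigidity in the core, combined
with an intertwining criterion for the conjugacy of states. Isono
\cite{Is} has recently carried that strategy over to $q$-Araki-Woods
factors.

We use the invariant of \cite{HSV}, but compute it directly on the
Fock space. The point is that a left creation operator, when moved
along the modular flow, asymptotically commutes with the generators
of the commutant, and that this remains true after an arbitrary inner
perturbation of the flow. Consequently every faithful normal state
extends to the creation operators without losing its centralizer. A
Ces\`aro average then turns the extension into a hypertrace.

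Here is what we need from \cite[\S\S2--3]{Sh97}. Let $(H_{\R},U_{t})$
be the representation with data $(\mu,n)$. The space $H_{\R}$ embeds
isometrically, with dense complex span, in a complex Hilbert space
$H$, and $U_{t}$ extends to a unitary group on $H$ which is equivalent
to its complexification. Orthogonal invariant subspaces of $H_{\R}$
span orthogonal subspaces of $H$. On the Fock space
$\Fock=\mathbb{C}\Omega\oplus\bigoplus_{k\geq1}H^{\otimes k}$ put
\[
\ell(\xi)\zeta=\xi\otimes\zeta,\qquad r(\xi)\zeta=\zeta\otimes\xi,
\]
and let $s(\xi)=\ell(\xi)+\ell(\xi)^{*}$, $d(\xi)=r(\xi)+r(\xi)^{*}$.
Then $M=\Gamma(\mu,n)$ is generated by $\{s(\xi):\xi\in H_{\R}\}$,
and $\phi=\phi_{\mu,n}$ is the vector state of $\Omega$. It is faithful
on $M$, and $s(\xi)$ is standard semicircular for each unit vector
$\xi\in H_{\R}$. Moreover:
\begin{itemize}
\item[(i)] $\sigma_{-t}^{\phi}$ is the restriction to $M$ of $\Ad\Fock(U_{t})$,
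where $\Fock(U_{t})=1\oplus\bigoplus_{k\geq1}U_{t}^{\otimes k}$;
\item[(ii)] $M'$ is generated by $\{d(\eta):\eta\in H_{\R}'\}$ for a certain
real subspace $H_{\R}'\subset H$.
\end{itemize}
For a faithful normal state $\psi$ on $M$, the centralizer $M^{\psi}$
is the fixed point algebra of $\sigma^{\psi}$; one has $\psi(xy)=\psi(yx)$
for $x\in M^{\psi}$, $y\in M$. We also use two general theorems,
due to Connes \cite[Th\'eor\`eme 1.2.1]{Co73} and to Arveson (see
\cite[1.5.7 and 1.6.1]{BO}):
\begin{itemize}
\item[(iii)] for each $t$ there is a unitary $w\in M$ with
$\sigma_{t}^{\psi}=\Ad w\circ\sigma_{t}^{\phi}$;
\item[(iv)] a unital $*$-homomorphism from a unital $C^{*}$-subalgebra
$A\subset B(L)$ to $B(K)$ extends to a unital completely positive
(u.c.p.) map $B(L)\to B(K)$, and the extension is an $A$-bimodule map.
\end{itemize}
Inner products are linear in the first variable, and $\mathcal{U}$
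is a fixed free ultrafilter on $\mathbb{N}$.

\begin{thm}[Shlyakhtenko]\label{thm:main}
For Lebesgue measure $\lambda$ on $\R$ and the point mass $\delta_{0}$
at the origin, the following hold.\\
(a) $\Gamma(\lambda+\delta_{0},1)\not\cong\Gamma(\lambda+\delta_{0},2)$.\\
(b) $\Gamma(\lambda,1)\not\cong(\Gamma(\lambda,1),\phi_{\lambda,1})*(L(\F_{\infty}),\tau)$.
\end{thm}

\begin{proof}
Both right-hand sides are free Araki-Woods algebras of representations
with two orthonormal fixed vectors. By (i), the centralizer of the
free quasi-free state then contains $\Gamma(\delta_{0},2)\cong L(\F_{2})$.
So let $M$ be one of the left-hand sides, let $\psi$ be any faithful
normal state on $M$, and put $N=M^{\psi}$. It is enough to show that
$N$ has no unital subalgebra isomorphic to $L(\F_{2})$.

We use only the following property of the representation:
\begin{itemize}
\item[$(*)$] $H_{\R}=H_{\R}^{0}\oplus H_{\R}^{1}$, where $H_{\R}^{0}$
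consists of fixed vectors, $\dim H_{\R}^{0}\leq1$, and there is a
sequence $t_{k}$ such that $U_{t_{k}}\to0$ weakly on the closed complex
span $H^{1}\subset H$ of $H_{\R}^{1}$.
\end{itemize}
In our two cases it holds with $t_{k}=k$, by the Riemann-Lebesgue
lemma.

\medskip\noindent\emph{Step 1: extending $\psi$.}
Let $C$ be the $C^{*}$-algebra generated by $M$ and
$\{\ell(\xi):\xi\in H^{1}\}$. We construct a state $\omega$ on $C$
such that
\begin{equation}\label{eq:central}
\omega|_{M}=\psi,\qquad\omega(xc)=\omega(cx)\quad(x\in N,\ c\in C).
\end{equation}
By (i) and (iii), there are unitaries $w_{k}\in M$ such that the automorphism
$\beta_{k}=\Ad(w_{k}\Fock(U_{t_{k}}))$ of $B(\Fock)$ restricts to
$\sigma_{-t_{k}}^{\psi}$ on $M$. The operators $c$ satisfying
\begin{equation}\label{eq:asymptotic}
\lim_{k\to\infty}\|[\beta_{k}(c),d(\eta)]\|=0\qquad\text{for all }\eta\in H_{\R}'
\end{equation}
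form a $C^{*}$-algebra, which contains $M$ by (ii). On elementary
tensors one checks that $[\ell(\xi),d(\eta)]=-\langle\xi,\eta\rangle P_{\Omega}$,
where $P_{\Omega}$ is the projection onto $\mathbb{C}\Omega$. Since
$w_{k}$ commutes with $d(\eta)$, for $\xi\in H^{1}$ we get
\[
\|[\beta_{k}(\ell(\xi)),d(\eta)]\|=\|[\ell(U_{t_{k}}\xi),d(\eta)]\|
=|\langle U_{t_{k}}\xi,\eta\rangle|\to0.
\]
Hence (\ref{eq:asymptotic}) holds for every $c\in C$. By (ii), the
ultraweak limit
\[
\Theta(c)=\lim_{k\to\mathcal{U}}\beta_{k}(c)
\]
therefore belongs to $M$. The u.c.p.\ map $\Theta:C\to M$ is an
$N$-bimodule map, because each $\beta_{k}$ fixes $N$ pointwise.
It preserves $\psi$ on $M$, because $\psi$ is normal and
$\sigma^{\psi}$-invariant. So $\omega=\psi\circ\Theta$ satisfies
(\ref{eq:central}).

Let $\pi:C\to B(K)$ be the GNS representation of $\omega$, and write
$\hat{c}$ for the image of $c$ in $K$. By (\ref{eq:central}), right
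multiplication by a unitary of $N$ is a unitary operator on $K$.
Thus $\rho(x)\hat{c}=\widehat{cx}$ defines a unital $*$-anti-homomorphism
$\rho:N\to\pi(C)'$.

\medskip\noindent\emph{Step 2: choosing generators.}
Let $(e_{j})$ be an orthonormal basis of $H^{1}$. If $H_{\R}^{0}=0$,
put $u=1$ and $v_{j}=\ell(e_{j})$. Otherwise $H_{\R}^{0}=\R e$ with
$\|e\|=1$. As the semicircle law has no atoms, $W^{*}(s(e))$ is generated
by a unitary $u$ with $\phi(u^{m})=0$ for all $m\neq0$. In this
case put $v_{m,j}=u^{m}\ell(e_{j})$, $m\in\mathbb{Z}$. If $x$ is
a polynomial in $s(e)$, then $x(e_{j}\otimes\zeta)=(x\Omega)\otimes e_{j}\otimes\zeta$,
and $x\Omega$ is a combination of tensor powers of $e$. Since $e\perp H^{1}$,
it follows that
\[
\ell(e_{j'})^{*}x\,\ell(e_{j})=\delta_{jj'}\phi(x)1.
\]
By weak continuity this also holds for $x=u^{m}$.

In either case we have a family $(v_{i})_{i\in I}$ of isometries in
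$C$ with orthogonal ranges, and left multiplication by $u$ permutes
this family. Let $D\subset C$ be the $C^{*}$-algebra generated by
$u$ and the $v_{i}$. It contains $\ell(\xi)$ for every $\xi\in H^{1}$.
Hence $D\cap M$ contains $u$ and all $s(\xi)$ with $\xi\in H_{\R}^{1}$,
and so is $*$-strongly dense in $M$.

\medskip\noindent\emph{Step 3: averaging onto $R=\pi(D)'$.}
Put $W=\pi(u)$, $V_{i}=\pi(v_{i})$ and $Q=1-\sum_{i}V_{i}V_{i}^{*}$,
where sums converge strongly. The projection $Q$ commutes with $W$,
and $QV_{i}=0$. The formula
\[
\Lambda(T)=\sum_{i}V_{i}TV_{i}^{*}+WQTQW^{*}
\]
defines a normal u.c.p.\ $R$-bimodule map on $B(K)$.

Every fixed point $T$ of $\Lambda$ lies in $R$. Indeed, multiplying
$T=\Lambda(T)$ by $V_{i}$ on the right, or by $V_{i}^{*}$ on the
left, shows that $T$ commutes with $V_{i}$ and $V_{i}^{*}$, hence
with $Q$. Since $WV_{i}$ is again a member of the family,
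\[
TWV_{i}=WV_{i}T=WTV_{i},\qquad TWQ=\Lambda(T)WQ=WQTQ=WTQ.
\]
The ranges of $Q$ and the $V_{i}$ span $K$, so $T$ commutes with
$W$, and hence with $W^{*}$.

As $\Lambda$ is normal, the ultraweak limit
\[
E(T)=\lim_{k\to\mathcal{U}}\frac{1}{k}\sum_{m=1}^{k}\Lambda^{m}(T)
\]
is fixed by $\Lambda$ for every $T\in B(K)$. Thus $E:B(K)\to R$
is a u.c.p.\ $R$-bimodule map.

\medskip\noindent\emph{Step 4: the invariant mean.}
Given $x\in N$, choose a net $a_{\alpha}\in D\cap M$ converging to
$x$ $*$-strongly. Then
\[
\|\pi(a_{\alpha})\hat{1}-\rho(x)\hat{1}\|^{2}
=\psi((a_{\alpha}-x)^{*}(a_{\alpha}-x))\to0,
\]
and likewise $\pi(a_{\alpha}^{*})\hat{1}\to\rho(x^{*})\hat{1}$. So
for $S\in R$,
\[
\langle S\rho(x)\hat{1},\hat{1}\rangle
=\lim_{\alpha}\langle S\pi(a_{\alpha})\hat{1},\hat{1}\rangle
=\lim_{\alpha}\langle S\hat{1},\pi(a_{\alpha}^{*})\hat{1}\rangle
=\langle\rho(x)S\hat{1},\hat{1}\rangle.
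\]
Since $\rho(N)\subset R$, the state $\Psi(T)=\langle E(T)\hat{1},\hat{1}\rangle$
on $B(K)$ satisfies
\begin{equation}\label{eq:hypertrace}
\Psi\circ\rho=\psi|_{N},\qquad\Psi(\rho(x)T)=\Psi(T\rho(x))\quad(x\in N,\ T\in B(K)).
\end{equation}

Suppose now that $L(\F_{2})\subset N$. Composing $\rho$ with the
anti-automorphism of $L(\F_{2})$ induced by $g\mapsto g^{-1}$ gives
a unital $*$-homomorphism $L(\F_{2})\to B(K)$. Extend it by (iv)
to $\Phi:B(\ell^{2}(\F_{2}))\to B(K)$. By (\ref{eq:hypertrace}),
the state $\Psi\circ\Phi$ is invariant under conjugation by left translations.
Its restriction to $\ell^{\infty}(\F_{2})$ is then an invariant mean
on $\F_{2}$, which is impossible.
\end{proof}

Several ingredients have older sources. The commutator in Step 1 is
the one behind the Akemann-Ostrand property of free Araki-Woods factors
(see \cite[Theorem C.2]{HI}), and the idea of removing such an error
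term by a limit of unitary conjugations comes from \cite{Oz}. Step
3 is an explicit instance of the fact that a representation of a nuclear
$C^{*}$-algebra has injective commutant \cite{EL}; for Cuntz algebras,
the description of the commutant by fixed points of a completely positive
map appears in \cite{BJKW}. None of these results is assumed above.
Note also where the multiplicity enters: Step 3 can accommodate one
fixed semicircular generator, at the cost of the single unitary $W$,
whereas two would bring in a free group.

The same argument recovers the substantial direction of \cite[Corollary C]{HSV}.
Recall that a von Neumann algebra $N$ with a faithful normal tracial
state is amenable if that state extends to an $N$-central state on
$B(L^{2}(N))$ \cite{Co76}.

\begin{thm}[Houdayer-Shlyakhtenko-Vaes]\label{thm:general}
Suppose that either $\mu$ has no atoms, or its only atom is $0$ and
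$n(0)=1$. Then every faithful normal state on $\Gamma(\mu,n)$ has
amenable centralizer.
\end{thm}

\begin{proof}
Let $H_{\R}^{0}$ be the space of fixed vectors and $H_{\R}^{1}$ its
orthogonal complement, and let $(e_{j})_{j\geq1}$ be an orthonormal
basis of $H^{1}$. Each function $t\mapsto\langle U_{t}e_{i},e_{j}\rangle$
is the Fourier transform of a complex measure without atoms. By Wiener's
theorem, the averages over $[-T,T]$ of
\[
f(t)=\sum_{i,j}2^{-i-j}|\langle U_{t}e_{i},e_{j}\rangle|^{2}
\]
tend to $0$ as $T\to\infty$. So $f(t_{k})\to0$ for some sequence
$t_{k}$, and $(*)$ holds.

Let $N$ be the centralizer of a faithful normal state $\psi$. The
preceding proof provides $\rho$ and $\Psi$ satisfying (\ref{eq:hypertrace}).
Let $J$ be the canonical conjugation on $L^{2}(N)$, and use (iv)
to extend the $*$-homomorphism $Jx^{*}J\mapsto\rho(x)$ from $JNJ$
to a u.c.p.\ map $\Phi:B(L^{2}(N))\to B(K)$. Then $T\mapsto\Psi(\Phi(JT^{*}J))$
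is an $N$-central state extending $\psi|_{N}$.
\end{proof}

\end{document}
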